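\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\CPE}{CPE}
\newcommand{\F}{\mathcal F_s(M)}
\newcommand{\bd}{\mathbf d}
\allowdisplaybreaks

\title{Optimal coverage accuracy of interpolated order statistics\\ for nonparametric quantile inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best order of coverage error for quantile confidence bounds based on efficient $L$-statistics. If the density has smoothness $s$ near the quantile, a combination of four consecutive order statistics, with weights that depend only on the sample size, quantile index, and level, has error $O(n^{-\min\{s+1/2,\,3\}})$. This improves the $O(n^{-3/2}[\log n]^3)$ rate of Goldman and Kaplan (2016) and the $O(n^{-25/14})$ rate of Ho and Lee (2005a), with no loss of asymptotic power. A matching lower bound holds for efficient $L$-statistics with arbitrary weights, so $n^{-3}$ is a barrier even for analytic densities. An interpolation weight computed from neighboring spacings passes the barrier. It attains $O(n^{-s-1/2})$ for any $s$, which is optimal among Lipschitz functions of a fixed number of order statistics. Faster rates for conditional quantiles follow.
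\end{abstract}

\section{Introduction}

A confidence bound for a quantile can be read directly from the order statistics, and its coverage probability is then known exactly. That probability is binomial, so it generally misses the nominal level by an amount of order $n^{-1/2}$. Interpolating between order statistics narrows the gap, but it makes coverage depend on the unknown distribution. This paper asks how small the resulting coverage probability error (CPE) can be.

Our starting point is Theorem 4 of Goldman and Kaplan (2016), hereafter GK. For a twice continuously differentiable density, it states that the confidence interval (CI) of Hutson (1999) has $O(n^{-1})$ CPE and optimal power, and that calibration lowers the CPE to $O(n^{-3/2}[\log n]^3)$. Under the same assumption we obtain $o(n^{-5/2})$ CPE with the same power, in each tail separately. With half a derivative more we obtain $O(n^{-3})$. The endpoints are still $L$-statistics with nonrandom weights. They use four order statistics instead of two and allow negative weights.

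We then show that these rates are final. For every smoothness $s>0$, the best uniform rate among efficient $L$-statistics is $n^{-\min\{s+1/2,3\}}$, apart from the level $1/2$ and from sample sizes at which a single order statistic is already nearly exact. The lower bound does not restrict the number, sign, or size of the weights. The barrier at $n^{-3}$ has a simple source. Curvature of the quantile function adds a random term of order $n^{-2}$ to the endpoint. Weights can remove the mean of this term but not its variance, which is $n^{-3}$ times the variance of the endpoint. Weights that depend on the data escape this obstruction, and we find the optimal rate for them too.

Interpolated CIs go back to Hettmansperger and Sheather (1986) and Nyblom (1992). Beran and Hall (1993) obtained $O(n^{-1})$ CPE, and Hutson (1999) chose the weight using the fractional order statistics of Stigler (1977). Ho and Lee (2005a) calibrated the Beran--Hall CI to $O(n^{-3/2})$ analytically and to $O(n^{-25/14})$ with a smoothed bootstrap. Bartlett-corrected smoothed empirical likelihood has two-sided CPE $O(n^{-2})$ (Chen and Hall, 1993), although its one-sided CPE stays of order $n^{-1/2}$; see Ho and Lee (2005b), who also review bootstrap methods. We know of no faster published rate for nonrandomized CIs. With auxiliary randomization exact coverage is possible (Zieli\'nski and Zieli\'nski, 2005). The idea of gaining accuracy by interpolating among more than two order statistics appears in Hall and Rieck (2001), for prediction intervals. There the target is a future observation, and accuracy beyond $n^{-3}$ is attainable.

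Section \ref{sec:theory} gives a distributional expansion. Section \ref{sec:unc} contains the CIs and the lower bounds, and Section \ref{sec:cond} treats conditional quantiles. Proofs are in Appendix \ref{sec:app}.

Throughout, $p,\alpha\in(0,1)$ are fixed, $q=1-p$, $\phi$ and $\Phi$ are the standard normal density and distribution function, and $z=\Phi^{-1}(1-\alpha)$. The $L^r$ norm of a random variable is $\|\cdot\|_r$, and $\|\cdot\|=\|\cdot\|_2$. A quantity is \emph{negligible} if it is smaller than every power of $n$. Positive constants $c$ and $C$ may change from line to line.

\section{Order statistic theory}\label{sec:theory}

Let $X_{n:1}\le\dots\le X_{n:n}$ be the order statistics of a sample from $F$, with quantile function $Q$. The target is $\xi=Q(p)$. We write $X_{n:i}=Q(U_{n:i})$ with standard uniform order statistics $U_{n:i}$.

\begin{assumption}\label{a:main}
Sampling is iid and $F\in\F$ for some $s,M>0$. This means that on $[\xi-1/M,\xi+1/M]$, $F$ has a density $f\ge1/M$ whose derivatives of orders $0,\dots,\lceil s\rceil-1$ are bounded by $M$, the last of them being H\"older continuous with exponent $s+1-\lceil s\rceil$ and constant $M$.
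\end{assumption}

Nothing is assumed outside this interval. For $r=2,3$, put $a_r=Q^{(r)}(p)/(r!\,Q'(p))$ if $r<s+1$, and $a_r=0$ otherwise. For weights $\mathbf w=(w_{-1},w_0,w_1,w_2)$ summing to one, define
\begin{gather}
T=\sum_{j=-1}^2w_jX_{n:k+j},\qquad T^U=\sum_{j=-1}^2w_jU_{n:k+j},\label{e:T}\\
I_{n,r}(\mathbf w)=f_{T^U}(p)\,E\Bigl[\sum_{j=-1}^2w_j(U_{n:k+j}-p)^r\Bigm|T^U=p\Bigr],\notag
\end{gather}
where $f_{T^U}$ is the density of $T^U$. Neither $P(T^U>p)$ nor $I_{n,r}$ depends on $F$. GK compare $T$ with an ideal fractional order statistic. We compare it with its uniform counterpart, which leaves only terms due to the shape of $F$.

\begin{theorem}\label{t:exp}
Let $k=np+O(\sqrt n)$. Uniformly over $F\in\F$ and bounded $\mathbf w$, we have $I_{n,r}=O(n^{1/2-r})$ and
\[
P_F(T>\xi)=P(T^U>p)+a_2I_{n,2}(\mathbf w)+a_3I_{n,3}(\mathbf w)+O\bigl(n^{-\min\{s+1/2,\,3\}}\bigr).
\]
For a fixed $F$ whose density is positive and twice continuously differentiable near $\xi$, the expansion holds with $a_3=Q'''(p)/(6Q'(p))$ and remainder $o(n^{-5/2})$.
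\end{theorem}

\section{Quantile inference: unconditional}\label{sec:unc}

For the CI $(-\infty,T)$, define $\CPE(T,F)=P_F(T>\xi)-(1-\alpha)$. Let $S=\#\{i:X_i\le\xi\}$, which is binomial$(n,p)$, and let $b_k=P(S=k)$. Then $P(X_{n:k}>\xi)=P(S<k)$. Define the integer $k_n$ and the fraction $\pi_n\in[0,1)$ by
\[
1-\alpha=P(S<k_n)+\pi_nb_{k_n}.
\]
Thus $k_n=np+z\sqrt{npq}+O(1)$ and $b_{k_n}\sim\phi(z)/\sqrt{npq}$.

We first record the benchmark.

\begin{proposition}\label{p:hut}
Let $T$ be Hutson's endpoint, with interpolation weight $\epsilon$. Uniformly over $\mathcal F_1(M)$,
\[
\CPE(T,F)=\frac{\epsilon(1-\epsilon)z\phi(z)}{2npq}+O(n^{-3/2}).
\]
\end{proposition}

The coefficient printed in Theorem 4 of the September 2016 arXiv version of GK is twice this one, so their calibration term must be halved to deliver the stated rate. Our remaining results do not use that calibration.

\subsection{Four order statistics}

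Take $k=k_n$ in \eqref{e:T} and choose $\mathbf w$ to solve
\begin{equation}\label{e:sys}
P(T^U>p)=1-\alpha,\qquad I_{n,2}(\mathbf w)=0,\qquad I_{n,3}(\mathbf w)=0.
\end{equation}
These are three equations in three free weights, involving only $(n,p,\alpha)$.

\begin{theorem}\label{t:four}
For all large $n$, \eqref{e:sys} has a solution with $\max_j|w_j|\le2$. The resulting endpoint $T_n$ has the following properties.
\begin{enumerate}
\item[(i)] For every $s,M>0$, $\ \sup_{F\in\F}|\CPE(T_n,F)|=O(n^{-\min\{s+1/2,\,3\}})$.
\item[(ii)] If $f$ is positive and twice continuously differentiable near $\xi$, as in GK, then $\CPE(T_n,F)=o(n^{-5/2})$.
\item[(iii)] The two-sided CI whose endpoints are built with $1-\alpha/2$ and $\alpha/2$ in place of $\alpha$ satisfies the same bounds, both for total coverage and for each tail.
\item[(iv)] Under Assumption \ref{a:main}, $T_n-X_{n:k_n}=O_p(n^{-1})$. Hence $(-\infty,T_n)$ excludes $\xi+\kappa n^{-1/2}$ with limiting probability $\Phi(-z+\kappa f(\xi)/\sqrt{pq})$, the optimal power in GK.
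\end{enumerate}
\end{theorem}

The weights do not depend on $s$. For example, if $\pi_n\to1/2$, the weights constructed in the proof converge to $w_{-1}=w_2=(3-\sqrt{10})/2\approx-0.081$ and $w_0=w_1\approx0.581$.

\subsection{Optimal CPE order}

\begin{defn}
An $L$-statistic is $T_n=\sum_{i=1}^nw_{n,i}X_{n:i}$, with arbitrary nonrandom real weights summing to one. It is \emph{efficient} at $F$ if $T_n-X_{n:k_n}=o_p(n^{-1/2})$ under $F$.
\end{defn}

If $\pi_n=0$, then $X_{n:k_n}$ is exact, so any lower bound must exclude some sample sizes. For $0<\delta<1/2$, let $\mathcal N_\delta=\{n:\delta\le\pi_n\le1-\delta\}$. When $\alpha\ne1/2$, this set has density $1-2\delta$. Indeed, the binomial Edgeworth expansion gives $k_n+\pi_n=np+z\sqrt{npq}+\text{const}+o(1)$, which is uniformly distributed modulo one.

Let $F_\theta$ have quantile function $Q_\theta(u)=(u-p)+\theta(u-p)^2$, for $\theta\in\{0,\pm1/4\}$. Each density is analytic and positive on its support. In the lower bounds we take $M\ge M_0(s,p)$, large enough that $\F$ contains these three distributions.

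\begin{theorem}\label{t:low}
Let $T_n$ be any $L$-statistic that is efficient at $F_0$ and $F_{1/4}$. For all large $n\in\mathcal N_\delta$, with $c>0$ not depending on the weights:
\begin{enumerate}
\item[(i)] if $\alpha\ne1/2$, then $\max_{\theta\in\{0,\pm1/4\}}|\CPE(T_n,F_\theta)|\ge cn^{-3}$;
\item[(ii)] for each $s>0$, $\ \sup_{F\in\F}|\CPE(T_n,F)|\ge cn^{-s-1/2}$.
\end{enumerate}
\end{theorem}

Thus, for $\alpha\ne1/2$ and along $\mathcal N_\delta$, the minimax CPE of efficient $L$-statistics has exact order $n^{-\min\{s+1/2,3\}}$. The single endpoint of Theorem \ref{t:four} attains it for all $s$.

\subsection{Data-dependent interpolation}

\begin{defn}
A \emph{$(J,L)$-rule} is an endpoint $T_n=\Theta_n(X_{n:k_n-J},\dots,X_{n:k_n+J})$, where $\Theta_n$ is nonrandom, equivariant under increasing affine maps, and $L$-Lipschitz in the maximum norm. Here $J$ and $L$ do not depend on $n$.
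\end{defn}

The Lipschitz bound is there to exclude rules that imitate randomization by reading low-order digits of the data. Every such rule satisfies the conclusion of Theorem \ref{t:four}(iv).

\begin{theorem}\label{t:rule}
\begin{enumerate}
\item[(i)] For every $s_0>0$ there are $J$, $L$, and a $(J,L)$-rule with $X_{n:k_n}\le T_n\le X_{n:k_n+1}$ such that, for all $0<s\le s_0$ and $M>0$,
\[
\sup_{F\in\F}|\CPE(T_n,F)|=O(n^{-s-1/2}).
\]
\item[(ii)] For every $(J,L)$-rule and $s>0$, $\ \liminf_{n\in\mathcal N_\delta}n^{s+1/2}\sup_{F\in\F}|\CPE(T_n,F)|>0$.
\end{enumerate}
\end{theorem}

Since the endpoint in (i) lies between adjacent order statistics, its coverage lies between $P(S<k_n)$ and $P(S\le k_n)$ for every continuous $F$.

\section{Quantile inference: conditional}\label{sec:cond}

Now let $(Y_i,X_i)$ be iid with $X_i\in\mathbb R^d$, and let the target be the $p$-quantile of $Y$ given $X=0$. As in GK, we apply the unconditional method to the $Y_i$ with $X_i\in C_h=[-h,h]^d$.

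\begin{assumption}\label{a:cond}
As $h\to0$, $P(X\in C_h)\asymp h^d$, the law of $Y$ given $X\in C_h$ belongs to $\F$, and its $p$-quantile is within $O(h^\gamma)$ of the target, for some $\gamma>0$.
\end{assumption}

Lemma 5 of GK gives primitive conditions for the bias bound, with $\gamma\le2$.

\begin{theorem}\label{t:cond}
Let Assumption \ref{a:cond} hold, with $h\to0$ and $nh^d\to\infty$. Use the endpoint of Theorem \ref{t:four} and put $r=\min\{s+1/2,3\}$, or use that of Theorem \ref{t:rule}(i) with $s_0\ge s$ and put $r=s+1/2$. The CPE is $O\bigl((nh^d)^{-r}+(nh^d)^{1/2}h^\gamma\bigr)$. With $h\asymp n^{-(2r+1)/(2\gamma+(2r+1)d)}$, it is $O\bigl(n^{-2r\gamma/(2\gamma+(2r+1)d)}\bigr)$.
\end{theorem}

For $d=1$ and $\gamma=2$, four order statistics give $O(n^{-1})$ when $s=2$ and $O(n^{-12/11})$ when $s\ge5/2$. The calibrated one-sided rate in GK is $O(n^{-3/4}[\log n]^3)$. The smaller bandwidth does lengthen the CI.

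\section{Conclusion}

Four order statistics suffice to reach the best coverage accuracy available to efficient $L$-statistics, which is $n^{-\min\{s+1/2,3\}}$. Lipschitz data-dependent interpolation reaches $n^{-s-1/2}$ and no more. The lower bounds concern one-sided CIs, and hence each tail of a two-sided CI. They do not cover cancellation between the two tails or inefficient $L$-statistics, and the $n^{-3}$ bound does not cover $\alpha=1/2$. All rates are asymptotic, and we have not studied small-sample performance.

\section*{References}
\begingroup\small\parindent0pt\parskip2pt
Beran, R. and P. Hall (1993). Interpolated nonparametric prediction intervals and confidence intervals. \emph{J. R. Stat. Soc. B} 55, 643--652.

Carbery, A. and J. Wright (2001). Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. \emph{Math. Res. Lett.} 8, 233--248.

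Chen, S. X. and P. Hall (1993). Smoothed empirical likelihood confidence intervals for quantiles. \emph{Ann. Statist.} 21, 1166--1181.

Goldman, M. and D. M. Kaplan (2016). Fractional order statistic approximation for nonparametric conditional quantile inference. arXiv:1609.09035.

Hall, P. and A. Rieck (2001). Improving coverage accuracy of nonparametric prediction intervals. \emph{J. R. Stat. Soc. B} 63, 717--725.

Hettmansperger, T. P. and S. J. Sheather (1986). Confidence intervals based on interpolated order statistics. \emph{Statist. Probab. Lett.} 4, 75--79.

Ho, Y. H. S. and S. M. S. Lee (2005a). Calibrated interpolated confidence intervals for population quantiles. \emph{Biometrika} 92, 234--241.

Ho, Y. H. S. and S. M. S. Lee (2005b). Iterated smoothed bootstrap confidence intervals for population quantiles. \emph{Ann. Statist.} 33, 437--462.

Hutson, A. D. (1999). Calculating nonparametric confidence intervals for quantiles using fractional order statistics. \emph{J. Appl. Stat.} 26, 343--353.

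Kim, A. K. H. and R. J. Samworth (2016). Global rates of convergence in log-concave density estimation. \emph{Ann. Statist.} 44, 2756--2779.

Nyblom, J. (1992). Note on interpolated order statistics. \emph{Statist. Probab. Lett.} 14, 129--131.

Stigler, S. M. (1977). Fractional order statistics, with applications. \emph{J. Amer. Statist. Assoc.} 72, 544--550.

Zieli\'nski, R. and W. Zieli\'nski (2005). Best exact nonparametric confidence intervals for quantiles. \emph{Statistics} 39, 67--71.
\par\endgroup

\appendix
\section{Proofs and additional lemmas}\label{sec:app}

We abbreviate $U_i=U_{n:i}$. Auxiliary symbols are local to the proof in which they are introduced.

\subsection*{Local coordinates}

Let $k=np+O(\sqrt n)$. Consider a block $U_{k+j}$, $-j_1\le j\le j_2$, with a fixed number $l=j_1+j_2$ of spacings $\bd$, whose sum is $|\bd|$. Let $\Theta$ be an affine equivariant, $L$-Lipschitz function of the block. Put $t=\Theta-p$ and $y_j=U_{k+j}-\Theta$. The $y_j$ are functions of $\bd$ of size $O(|\bd|)$, and $(t,\bd)$ has density
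\[
\rho(t,\bd)=\frac{n!\,(p+t+y_{-j_1})^{k-j_1-1}(q-t-y_{j_2})^{n-k-j_2}}{(k-j_1-1)!\,(n-k-j_2)!}\le n^{l+1}(1-|\bd|)^{n-l-1}.
\]
By this bound, the region outside $\mathcal D=\{|\bd|\le n^{-1}\log^2n\}$ contributes negligibly to all integrals below. For $\bd\in\mathcal D$ and $t=O(n^{-1}\log^2n)$, expanding the logarithm gives, uniformly,
\begin{equation}\label{e:loc}
\rho(t,\bd)=b_kn^{l+1}e^{-n|\bd|}(1+o(1)),\qquad \partial_t\log\rho=O(\sqrt n).
\end{equation}
Let $\mathbf Y=(Y_j)$ be a vector whose spacings are iid unit exponential. Since $U_k>p$ means $t>-y_0$, \eqref{e:loc} gives
\begin{equation}\label{e:shift}
P(\Theta>p)-P(U_k>p)=b_k\{E[\Theta(\mathbf Y)-Y_0]+o(1)\}.
\end{equation}

Put $\tilde Q(x)=(Q(p+x)-\xi)/Q'(p)$. On a neighborhood of zero that is uniform over $\F$, we have $|\tilde Q'-1|\le1/(2L)$. The points $t+y_j$ leave that neighborhood with negligible probability. Inside it, the standardized endpoint
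\begin{equation}\label{e:mono}
t\mapsto\Theta\bigl((\tilde Q(t+y_j))_j\bigr)\quad\text{has difference quotients in }[1/2,3/2].
\end{equation}
So, up to a negligible event, the endpoint exceeds $\xi$ exactly when $t$ exceeds the root $t^*(\bd)$ of this function.

\subsection*{Proof of Theorem \ref{t:exp}}

Let $m_r=\sum_jw_jy_j^r$. Then $m_1=0$ and $I_{n,r}=\int m_r\,\rho(0,\bd)\,d\bd$. By \eqref{e:loc}, $\int_{\mathcal D}|\bd|^a\rho(0,\bd)\,d\bd=O(n^{1/2-a})$ for $a\ge0$, which bounds $I_{n,r}$.

With $s'=\min\{s,3\}$, we have $\tilde Q(x)=x+a_2x^2+a_3x^3+O(|x|^{1+s'})$. The function in \eqref{e:mono} therefore equals
\[
t+a_2(t^2+m_2)+a_3(t^3+3tm_2+m_3)+O\bigl((|t|+|\bd|)^{1+s'}\bigr).
\]
At $t=-a_2m_2-a_3m_3=O(|\bd|^2)$ this is $O(|\bd|^{1+s'})$. Hence $t^*=-a_2m_2-a_3m_3+O(|\bd|^{1+s'})$. Up to negligible terms,
\[
P_F(T>\xi)-P(T^U>p)=\int_{\mathcal D}\int_{t^*}^0\rho\,dt\,d\bd=\int_{\mathcal D}\bigl\{-t^*+O(\sqrt n\,t^{*2})\bigr\}\rho(0,\bd)\,d\bd.
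\]
This equals $a_2I_{n,2}+a_3I_{n,3}+O(n^{-s'-1/2}+n^{-3}+n^{-1-2s'})$, as required. For the last assertion, the Taylor remainder of $\tilde Q$ is $o(|x|^3)$, and the same calculation gives $o(n^{-5/2})$. \qed

\subsection*{Proof of Proposition \ref{p:hut}}

Let $G(x)$ be the probability that a beta$(x,n+1-x)$ variable exceeds $p$. Hutson's endpoint is $(1-\epsilon)X_{n:k}+\epsilon X_{n:k+1}$ with $k=k_n$ and $G(k+\epsilon)=1-\alpha$. By Theorem \ref{t:exp} it suffices to consider uniform data.

Given $S=k$, the variables $p-U_k$ and $U_{k+1}-p$ are independent. They are within $O(1/n)$ in total variation of exponentials with rates $k/p$ and $(n-k)/q$. The coverage is therefore
\[
G(k)+b_k\Bigl\{\frac{\epsilon k/p}{\epsilon k/p+(1-\epsilon)(n-k)/q}+O(n^{-1})\Bigr\}
=G(k)+\epsilon b_k+\frac{\epsilon(1-\epsilon)z\phi(z)}{npq}+O(n^{-3/2}).
\]
The beta laws form an exponential family in $x$, whose logit statistic has third absolute central moment $O(n^{-3/2})$ for $x$ near $k$. So $G'''=O(n^{-3/2})$ there, and
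\[
1-\alpha=G(k)+\epsilon b_k-\tfrac12\epsilon(1-\epsilon)(b_k-b_{k-1})+O(n^{-3/2}).
\]
Subtract, using $b_k-b_{k-1}=-z\phi(z)/(npq)+O(n^{-3/2})$. \qed

\subsection*{Proof of Theorem \ref{t:four}}

Parametrize the weights by
\[
x=1-2\sum_jjw_j,\qquad u=w_{-1}+w_2,\qquad v=w_2-w_{-1},
\]
on the box $|x|\le1.1$, $-1/4\le u\le1/10$, $|v|\le1/10$. On this box $|w_j|\le2$.

Write $T^U=U_{k-1}+\sum_{a=1}^3P_ad_a$, where $(P_1,P_2,P_3)=(1-w_{-1},\,w_1+w_2,\,w_2)$. The central moments $m_2$ and $m_3$ are symmetric forms in $\bd$. Their coefficients are $(1-P_a)P_b$ for $a\le b$, and $(1-P_a)(1-2P_b)P_c$ for $a\le b\le c$, respectively. By \eqref{e:loc}, $n^{r-1}I_{n,r}/b_k$ converges uniformly to the mean $\mu_r$ of $m_r$ under unit exponential spacings:
\[
\mu_2=2\sum_{a\le b}(1-P_a)P_b,\qquad \mu_3=6\sum_{a\le b\le c}(1-P_a)(1-2P_b)P_c.
\]
Substituting the parametrization gives
\begin{align*}
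g_2&:=2\mu_2=1-(x+v)^2-2v^2+6u-u^2,\\
g_3&:=\mu_3/3-(x+2v)\mu_2=v(3-10u+2u^2+2v^2)-xu.
\end{align*}
By \eqref{e:shift}, $\{P(T^U>p)-(1-\alpha)\}/b_k$ is within $o(1)$ of $g_1=(1-x)/2-\pi_n$. On the faces of the box:
\begin{itemize}
\item $g_1\le-0.05$ at $x=1.1$, and $g_1\ge0.05$ at $x=-1.1$;
\item $g_2\ge0.13$ at $u=1/10$, and $g_2\le-1/2$ at $u=-1/4$;
\item $\pm g_3\ge0.3-u-1.1|u|\ge0.09$ at $v=\pm1/10$.
\end{itemize}
The finite-$n$ versions of $g_1,g_2,g_3$ are continuous and, for large $n$, have the same signs on the faces. By the Poincar\'e--Miranda theorem they have a common zero, which solves \eqref{e:sys}.

Parts (i) and (ii) now follow from Theorem \ref{t:exp}. For (iii), apply them to each endpoint. The endpoints cross with negligible probability, because their ranks differ by order $\sqrt n$. Part (iv) holds because the weights are bounded, the spacings are $O_p(1/n)$, and $X_{n:k_n}$ is asymptotically normal. \qed

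\subsection*{Lemmas for proving Theorem \ref{t:low}}

We use two published facts.
\begin{enumerate}
\item[(F1)] A log-concave density on $\mathbb R^2$ with mean zero and identity covariance is at most $Ce^{-c|x|}$, with absolute constants (Kim and Samworth, 2016).
\item[(F2)] If $\psi$ is a polynomial of degree at most two in a vector that is uniform on a convex body, then $\|\psi\|_r\le C_r\|\psi\|$, whatever the dimension (Carbery and Wright, 2001).
\end{enumerate}
By (F2) and the Paley--Zygmund inequality, $\psi=o_p(a_n)$ implies $\|\psi\|=o(a_n)$ for such polynomials.

Let $V_1<\dots<V_N$ be uniform order statistics, with $V_0=0$, $V_{N+1}=1$, and spacings $D_a=V_{a+1}-V_a$. If $\Lambda=\sum_{a=0}^NC_aD_a$ and $\bar C$ is the average of the $C_a$, then
\begin{equation}\label{e:dir}
E\Lambda=\bar C,\qquad \Var\Lambda=\frac{\sum_a(C_a-\bar C)^2}{(N+1)(N+2)}.
\end{equation}

\begin{lemma}\label{l:unif}
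Let $c_1,\dots,c_N$ and $e$ be real. Put $R_r=\sum_ic_iV_i^r$ and $\Lambda=\sum_i(i-e)c_iV_i$. With absolute constants:
\begin{enumerate}
\item[(a)] If $\psi$ is a quadratic polynomial in $\mathbf V$, its linearization $\psi_1$ at $E\mathbf V$ has $\sd\psi_1\le C\sd\psi$.
\item[(b)] $|E\Lambda|\le(N+2)\sd\Lambda$.
\item[(c)] $ER_2=E[\Lambda+(1+e)R_1]/(N+2)$, and $\sd R_2\le CN^{-1}\sd(\Lambda+(1+e)R_1)$.
\item[(d)] $\|R_1\|\le C(\sd\Lambda+|ER_1|)$. If $e\le3/4$, then $\|R_1\|\le C\sd\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Center $\psi$ and write it as a homogeneous quadratic form $\tilde\psi$ in the spacings. Let $D_a=E_a/\Gamma$, with iid unit exponentials $E_a$ and their sum $\Gamma$, which is independent of the $D_a$. Then $E\tilde\psi(\mathbf E)^2=E\Gamma^4\Var\psi\le CN^4\Var\psi$. Let $\mathbf g=\nabla\tilde\psi(1,\dots,1)$. Up to a constant, $E[\tilde\psi(\mathbf E)\mid E_a]=g_a(E_a-1)+h_a(E_a-1)^2$ for some $h_a$. Its variance is $g_a^2+4g_ah_a+8h_a^2\ge g_a^2/2$. These projections are orthogonal, so $|\mathbf g|^2\le CN^4\Var\psi$. Finally, $\psi_1=\text{const}+\sum_ag_aD_a/(N+1)$, and \eqref{e:dir} applies.

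(b) Use \eqref{e:dir} with $C_a=\sum_{i>a}(i-e)c_i$, and note that $C_N=0$.

(c) The sequences $V_i/i$ and $V_i^2/(i(i+1))$ are martingales as $i$ decreases from $N+1$. The increments from $i+1$ to $i$ have variances
\[
\frac1{i(i+1)(N+1)(N+2)}\quad\text{and}\quad\frac{4(i+3)}{i(i+1)(i+2)(N+1)(N+2)(N+3)(N+4)}.
\]
The second is at most $6/N^2$ times the first. Both $\Lambda+(1+e)R_1$ and $R_2$ combine the respective martingale with the coefficients $i(i+1)c_i$. This gives both claims.

(d) Let $j=0$ if $e\le3/4$. Otherwise let $j\in\{1,\dots,N\}$ be nearest to $e$. With $C_a$ as in (b), put $x_a=C_a-\bar C$. Then $|\mathbf x|\le(N+2)\sd\Lambda$, and $c_i=(x_{i-1}-x_i)/(i-e)$ for $i\ne j$. With $\Omega=\sum_ic_i$,
\[
R_1-\Omega V_j=\sum_{a=j}^{N-1}\Bigl(\sum_{i>a}c_i\Bigr)D_a-\sum_{a=1}^{j-1}\Bigl(\sum_{i\le a}c_i\Bigr)D_a.
\]
For $i>j$ we have $i-e\ge(i-j)/4$. For $j\le a<N$, summation by parts gives
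\[
\sum_{i>a}c_i=\frac{x_a}{a+1-e}-\sum_{i=a+1}^{N-1}\frac{x_i}{(i-e)(i+1-e)}-\frac{x_N}{N-e}.
\]
Take absolute values and sum over $a$. By Cauchy--Schwarz, each of the three terms contributes at most $C|\mathbf x|$. The sums over $i\le a<j$ are bounded in the same way, using $e-i\ge(j-i)/2$. Since $\|D_a\|\le C/N$, we get $\|R_1-\Omega V_j\|\le C\sd\Lambda$. This is the second claim, as $V_0=0$. The first follows because $\|\Omega V_j\|\le\sqrt2\,|E\Omega V_j|$.
\end{proof}

Now let $T=\sum_iw_iU_i=\sum_{a=0}^nP_aD_a$, where $P_a=\sum_{i>a}w_i$ and $D_a=U_{a+1}-U_a$. Efficiency at $F_0$ and (F2) give $\|T-U_{k_n}\|=o(n^{-1/2})$. Let $k$ be an integer nearest to $\sum_aP_a=(n+1)ET$. Then $k=k_n+o(\sqrt n)$. By \eqref{e:dir}, the numbers $v_a=P_a-1\{a<k\}$ satisfy
\begin{equation}\label{e:v}
\sum_av_a^2=o(n),\qquad\Bigl|\sum_av_a\Bigr|\le\frac12.
\end{equation}

Put $B=U_k$, $V_i^+=(U_{k+i}-B)/(1-B)$, and $V_i^-=(B-U_{k-i})/B$. The vectors $\mathbf V^+$ and $\mathbf V^-$ are uniform order statistics of sizes $N_+=n-k$ and $N_-=k-1$, and $B,\mathbf V^+,\mathbf V^-$ are independent. Define $R_r^\pm=\sum_{i\ge1}w_{k\pm i}(V_i^\pm)^r$ and
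\begin{gather*}
Z=qR_1^+-pR_1^-,\qquad A=1-R_1^+-R_1^-,\\
Y=q^2R_2^++p^2R_2^-,\qquad H=pR_2^--qR_2^+,\qquad K=R_2^++R_2^-,\\
\lambda=EH/EA,\qquad W=Y-2\lambda Z-Z^2,\qquad\tau=\|W\|.
\end{gather*}

In terms of spacings, $R_1^+=\sum_av_{k+a}D_a^+$ and $R_1^-=-\sum_av_{k-1-a}D_a^-$. So \eqref{e:dir} and \eqref{e:v} give $\varrho:=\|R_1^+\|+\|R_1^-\|=o(1)$, $\sd R_1^\pm=o(n^{-1/2})$, and
\begin{equation}\label{e:center}
\bigl|(N_++1)ER_1^+-(N_-+1)ER_1^-\bigr|\le\tfrac12,\qquad |EZ|\le\frac1{2n}+Cn^{-1/2}\varrho.
\end{equation}
In particular, $\|Z\|=o(n^{-1/2})$. Both $|R_1^\pm|$ and $|R_2^\pm|/2$ are bounded by the same spacing sums with $|v_a|$ in place of $v_a$. Those sums have mean $o(1)$ and standard deviation $o(n^{-1/2})$. Hence $\lambda=o(1)$. Also, by (F2), there is an event $\mathcal G$, determined by $\mathbf V^\pm$ and with negligible complement, on which all four $R_r^\pm$ are uniformly $o(1)$.

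The next lemma shows that $\tau$ controls the whole difference between $T$ and $U_k$.

\begin{lemma}\label{l:tau}
For $r=1,2$, we have $\|R_r^\pm\|\le Cn\tau$. Moreover, $\sd R_2^\pm=o(\sqrt n\,\tau)$.
\end{lemma}

\begin{proof}
Put $\beta=\lambda+EZ$, $e_+=(N_++1)\beta/q$, and $e_-=-(N_-+1)\beta/p$. Let $\Lambda^\pm=\sum_i(i-e_\pm)w_{k\pm i}V_i^\pm$. Up to constants, the linearizations of $E[W\mid\mathbf V^+]$ and $E[W\mid\mathbf V^-]$ are $2q^2\Lambda^+/(N_++1)$ and $2p^2\Lambda^-/(N_-+1)$. So Lemma \ref{l:unif}(a) gives $\sd\Lambda^\pm\le Cn\tau$. Parts (b) and (c) then give
\begin{equation}\label{e:R2}
|ER_2^\pm|\le C\{n\tau+(n^{-1}+|\beta|)\varrho\},\qquad \sd R_2^\pm\le C\{\tau+(n^{-1}+|\beta|)\sd R_1^\pm\}.
\end{equation}

One of $e_\pm$ is nonpositive, and on that side $\|R_1\|\le Cn\tau$ by part (d). On the other side, \eqref{e:center} gives $|ER_1|\le C(n\tau+n^{-1})$. Using (d) again, $\varrho\le C(n\tau+n^{-1})$.

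Next, $|\beta|\le|EZ|+C(|ER_2^+|+|ER_2^-|)$. Together with \eqref{e:center}, \eqref{e:R2}, and $\varrho=o(1)$, this gives $|\beta|\le0.6/n+Cn\tau$ for large $n$. If $n^2\tau$ is below a small constant, then $|e_\pm|\le3/4$, and (d) yields $\varrho\le Cn\tau$. Otherwise $\varrho\le C(n\tau+n^{-1})$ already gives this bound.

Substitute into \eqref{e:R2}. We get $|ER_2^\pm|\le Cn\tau$ and $\sd R_2^\pm\le C\{\tau+\varrho/n+n\tau\sd R_1^\pm\}=o(\sqrt n\,\tau)$.
\end{proof}

\subsection*{Proof of Theorem \ref{t:low}(i)}

Under $F_\theta$ the target is zero and the endpoint is $\Sigma_1+\theta\Sigma_2$, where $\Sigma_r=\sum_iw_i(U_i-p)^r$. With $t=B-p$, direct substitution gives
\[
\Sigma_1=Z+At,\qquad\Sigma_2=2t\Sigma_1+Y+2Ht+(K-1)t^2.
\]
Efficiency at $F_0$ and $F_{1/4}$ implies $\Sigma_2=o_p(n^{-1/2})$. Hence $Y$ and $W$ are $o_p(n^{-1/2})$, and (F2) gives $\tau=o(n^{-1/2})$.

On $\mathcal G$, put $t_0=-Z/A$ and
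\[
W^*=Y+2Ht_0+(K-1)t_0^2,\qquad\ell=H+(A+K-1)t_0.
\]
With $y=t-t_0$,
\[
\Sigma_1+\theta\Sigma_2=\theta W^*+(A+2\theta\ell)y+\theta(2A+K-1)y^2.
\]
For large $n$ the derivative in $y$ exceeds $0.4$ on $|y|\le1.1$, a range that contains all possible values. So coverage means $t>t_0+y_\theta$, where the root satisfies
\[
y_\theta=-\theta_*W^*/A+O\bigl(|W^*|\,|\ell-\lambda A|+W^{*2}\bigr),\qquad\theta_*=\frac\theta{1+2\theta\lambda}.
\]

Write $o_*(a)$ for a variable whose $L^r$ norm on $\mathcal G$ is $o(a)$ for every finite $r$. We have $t_0=o_*(n^{-1/2})$. The variable $H-\lambda A$ has mean zero, and $|\lambda|\le Cn\tau$. So Lemma \ref{l:tau} and (F2) give $H-\lambda A=o_*(\sqrt n\,\tau)$. They also bound all moments of $A-1$ and $K$ at the scale $n\tau$. Therefore
\[
\ell-\lambda A=o_*(\sqrt n\,\tau),\qquad W^*-W=2t_0(H-\lambda A)+(K+A^2-1)t_0^2=o_*(\tau).
\]
It follows that $y_\theta=-\theta_*W^*/A+o_*(\sqrt n\,\tau^2)$ and $W^*/A=W+o_*(\tau)$.

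Let $g$ and $\bar G$ be the density and survival function of $t$, a shifted beta variable independent of $\mathbf V^\pm$. Then $\sup|g^{(j)}|=O(n^{(j+1)/2})$ for $j\le2$, and
\[
g'(0)=g(0)\Bigl(\frac{k-1}p-\frac{n-k}q\Bigr)\sim\frac{nz\phi(z)}{pq}.
\]
Taylor's theorem, with $t_0=o_*(n^{-1/2})$ and $\tau=o(n^{-1/2})$, gives
\[
\bar G(t_0+y_\theta)=\bar G(t_0)+\theta_*g(t_0)W^*/A-\tfrac12\theta_*^2g'(0)W^2+o_*(n\tau^2).
\]
Take expectations on $\mathcal G$. Up to negligible terms, for a number $\zeta_n$ that does not depend on $\theta$,
\[
\CPE(T,F_\theta)-\CPE(T,F_0)=\theta_*\zeta_n-\tfrac12\theta_*^2g'(0)\tau^2+o(n\tau^2).
\]
Divide by $\theta_*$ and subtract the equations for $\theta=\pm1/4$ to eliminate $\zeta_n$. Since $z\ne0$ and $\theta_*\to\theta$, we get $\max_\theta|\CPE(T,F_\theta)|\ge cn\tau^2$, up to a negligible term.

It remains to bound $\tau$ below. For $n\in\mathcal N_\delta$, the coverage of every single order statistic differs from $1-\alpha$ by at least $\delta b_{k_n}$. Up to negligible terms,
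\[
|P(T>p)-P(B>p)|\le C\sqrt n\,\|Z\|\le Cn^{3/2}\tau.
\]
So either $|\CPE(T,F_0)|\ge\delta b_{k_n}/2$, or $\tau\ge cn^{-2}$. Either case proves the claim. \qed

\subsection*{Proof of Theorem \ref{t:low}(ii)}

We take the uniform distribution on $(0,1)$ as the base. We may assume that its CPE is at most $\delta b_{k_n}/2$ in absolute value. In particular, $T$ is not a single order statistic. Constants may depend on $\delta$.

\emph{Step 1: observations rarely fall very close to the endpoint.}
Let $h=\kappa/n$ and fix $C_1$. We show that, for small $\kappa$ and with $C$ independent of $\kappa$,
\begin{equation}\label{e:anti}
\sum_{i=1}^nP(|U_i-p|\le h,\ |T-p|\le C_1h)\le Ch^2n^{3/2}.
\end{equation}
Define
\[
\gamma_i=\frac{\Cov(U_i,T)}{\Var T},\qquad \Delta_i=U_i-p-\gamma_i(T-p),\qquad\mu_i=nE\Delta_i,\qquad\sigma_i=n\sd\Delta_i.
\]
Here $\sigma_i>0$, because $P_0=1$, $P_n=0$, and $T\ne U_i$. We have $\Var T\sim pq/n$, $ET-p=O(n^{-1/2})$, and $|\gamma_i|\le C$. By \eqref{e:v}, uniformly in $i$,
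\[
\gamma_{i+1}-\gamma_i=\frac{P_i-ET}{(n+1)(n+2)\Var T}=o(n^{-1/2}).
\]
Hence $\mu_{i+1}-\mu_i=1+o(1)$. Also $|\sigma_i-\sigma_j|\le n\sd(U_i-U_j)\le\sqrt{|i-j|}$. Efficiency gives $\gamma_{k_n}\to1$ and $\mu_{k_n}=o(\sqrt n)$. So the minimizer $i_0$ of $|\mu_i|$ satisfies $\gamma_{i_0}\to1$, and $|\mu_i|\ge|i-i_0|/3$ for all $i$.

The pair $(T,\Delta_i)$ is log-concave and uncorrelated. By (F1), its density at any point with second coordinate $x/n$ is at most
\begin{equation}\label{e:env}
Cn^{3/2}\sigma_i^{-1}e^{-c|x-\mu_i|/\sigma_i}.
\end{equation}
The signs of $T-p$ and $U_{i_0}-p$ differ only if $|T-p|\le2|\Delta_{i_0}|$. By \eqref{e:env}, this has probability at most $Cn^{-1/2}(|\mu_{i_0}|+\sigma_{i_0})$. It must be at least $\delta b_{k_n}/2$, so $|\mu_{i_0}|+\sigma_{i_0}\ge c$.

On the events in \eqref{e:anti} we have $|n\Delta_i|\le C\kappa$. For small $\kappa$, \eqref{e:env} is then at most $Cn^{3/2}\sigma_i/(\sigma_i+|\mu_i|)^2$, and each region has area $4C_1h^2$. Finally, with $\sigma=\sigma_{i_0}$,
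\[
\sum_i\frac{\sigma_i}{(\sigma_i+|\mu_i|)^2}\le C+C\sum_{j\ge1}\frac{\sigma+\sqrt j}{(\sigma+j)^2}\le C.
\]
This proves \eqref{e:anti}.

\emph{Step 2: two perturbations of the density.}
Fix a smooth $\chi$ with compact support in $(0,1)$ and equal to one near $p$. Let $\omega$ be a fixed smooth probability density, rescaled to have support in $[p,p+h]$. Define $\varphi$ by $\varphi(0)=0$ and $\varphi'(u)=\omega(u+h)-\omega(u)$. Then $\varphi(p)=1$, and $\varphi$ vanishes outside $[p-h,p+h]$. For a function $\psi$, write
\[
\mathcal I(\psi)=E\Bigl[1\{T>p\}\sum_i\psi'(U_i)\Bigr].
\]
By Cauchy--Schwarz and efficiency, replacing $T$ by $U_{k_n}$ changes $\mathcal I(\chi)$ by $o(\sqrt n)$. After this replacement, conditioning on one observation gives the value $-nP(\mathrm{binomial}(n-1,p)=k_n-1)$. Thus
\begin{equation}\label{e:chi}
\mathcal I(\chi)\sim-\sqrt n\,\phi(z)/\sqrt{pq}.
\end{equation}

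To bound $\mathcal I(\varphi)$, apply the increasing bijection $u\mapsto u+h\chi(u)$ of $[0,1]$ to every observation. Let $T'$ be the transformed endpoint. Put $\mathcal J=\prod_i(1+h\chi'(U_i))$ and $\Omega=\sum_i\omega(U_i+h)$. The change of variables formula gives
\[
\mathcal I(\varphi)=E\bigl[\Omega\,(1\{T>p\}-\mathcal J\,1\{T'>p\})\bigr].
\]
Since $\chi'=0$ on the support of $\omega(\cdot+h)$, independence of the unordered observations gives
\[
E[\Omega|\mathcal J-1|]\le n\{(1+Ch^2)^{n-1}-1\}^{1/2}\le C\kappa\sqrt n.
\]
By \eqref{e:v} and (F2), $|T'-T|\le Ch\sum_a|P_a|D_a\le C_1h$ outside a negligible event. Using $\omega\le C/h$ and \eqref{e:anti}, we get $E[\Omega\,|1\{T>p\}-1\{T'>p\}|]\le C\kappa\sqrt n$. So $|\mathcal I(\varphi)|\le C\kappa\sqrt n$. Fix $\kappa$ small enough that, by \eqref{e:chi}, $\mathcal I(\varphi-\chi)\ge c\sqrt n$.

\emph{Step 3: conclusion.}
Let $\eta=c_sh^{1+s}$. For $|x|\le1$, consider the distribution function $F^{(x)}(u)=u+x\eta(\varphi-\chi)(u)$. Its $p$-quantile is $p$, and it lies in $\F$ if $c_s$ is small. Its CPE is a polynomial $\sum_j\alpha_jx^j$ in $x$, with
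\[
\alpha_1=\eta\,\mathcal I(\varphi-\chi)\ge cn^{-s-1/2},\qquad |\alpha_j|\le\binom nj\Bigl(\eta\int|\varphi'-\chi'|\Bigr)^j\le(Cn^{-s})^j\quad(j\ge1).
\]
Truncate at a fixed degree $j_0\ge1+1/s$, with error $O(n^{-s-1})$. All norms on polynomials of degree at most $j_0$ are equivalent. Hence $\sup_{|x|\le1}|\CPE(T,F^{(x)})|\ge c|\alpha_1|-O(n^{-s-1})$. \qed

\subsection*{Proof of Theorem \ref{t:rule}(i)}

We may take $s_0=r+1$ for an integer $r\ge1$. Write $k=k_n$ and $\pi=\pi_n$. If $\pi=0$, use $X_{n:k}$. Otherwise, for a constant $J$ to be chosen, put
\[
V_i=\frac{X_{n:k+i}-X_{n:k}}{X_{n:k+J}-X_{n:k}},\qquad \zeta_j=J^{-1/2}\sum_{i=1}^J\Bigl(V_i^j-\frac1{j+1}\Bigr),\quad j=1,\dots,r.
\]
The rule is $T=X_{n:k}+\epsilon\,(X_{n:k+1}-X_{n:k})$, with
\[
\epsilon=\pi+\pi(1-\pi)\sum_\nu c_\nu h_\nu(\boldsymbol\zeta).
\]
Here $\nu$ ranges over the multi-indices with $\sum_jj\nu_j\le r$, including zero. The smooth, compactly supported functions $h_\nu$ are chosen below. The vector $\mathbf c$ lies in a ball $\mathcal B$ about zero on which $|\sum c_\nu h_\nu|\le1$. Thus $0\le\epsilon\le1$. The rule is affine equivariant, and its gradient is bounded uniformly in $n$.

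\emph{Step 1: reduction to finitely many equations.}
Normalize $\xi=0$ and $f(0)=1$. Condition on $S=k$, and put
\[
y_i=nX_{n:k+i}\ (0\le i\le J),\qquad e_a=y_{a+1}-y_a,\qquad t=-y_0/e_0\in(0,1).
\]
Since $T$ lies between $X_{n:k}$ and $X_{n:k+1}$,
\begin{equation}\label{e:cpe}
\CPE(T,F)=b_k\,E_F[1\{t<\epsilon\}-\pi\mid S=k].
\end{equation}
The event $\mathcal E=\{y_J-y_0\le\log^2n\}$ has negligible complement. On $\mathcal E$, the likelihood ratio of $\mathbf y$ with respect to uniform data on $[-p,q]$ is
\[
\prod_{i=0}^Jf(y_i/n)\Bigl(\frac{F(y_0/n)}{p+y_0/n}\Bigr)^{k-1}\Bigl(\frac{1-F(y_J/n)}{q-y_J/n}\Bigr)^{n-k-J}.
\]
For $\boldsymbol\beta\in\mathbb R^r$, put $\vartheta(x)=\sum_j\beta_jx^j$ and $\Delta(y)=\int_0^y(e^\vartheta-1)$. Let $\mathcal L_{n,\nu}(\mathbf y)$ be the Taylor coefficient of $\boldsymbol\beta^\nu$ in
\[
e^{\sum_i\vartheta(y_i)}\Bigl(1+\frac{\Delta(y_0)}{np+y_0}\Bigr)^{k-1}\Bigl(1-\frac{\Delta(y_J)}{nq-y_J}\Bigr)^{n-k-J}.
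\]
It does not depend on $F$. Given $F\in\F$ with $s\le r+1$, take $\beta_j=n^{-j}(\log f)^{(j)}(0)/j!$ for $j<s$, and $\beta_j=0$ otherwise. Then $\log f(y/n)=\vartheta(y)+O(n^{-s}|y|^s)$. So on $\mathcal E$ the likelihood ratio is
\[
\sum_\nu\boldsymbol\beta^\nu\mathcal L_{n,\nu}(\mathbf y)+O\bigl(n^{-s}(1+|\mathbf y|)^C\bigr).
\]
By \eqref{e:cpe}, it suffices to choose $\mathbf c$ so that, for uniform data and every $\nu$,
\begin{equation}\label{e:mom}
E\bigl[(1\{t<\epsilon\}-\pi)\,\mathcal L_{n,\nu}\,1_{\mathcal E}\mid S=k\bigr]=0.
\end{equation}

\emph{Step 2: the limit as $n\to\infty$ and then $J\to\infty$.}
For uniform data, the conditional density of $(t,\mathbf e)$ on $\mathcal E$ is $(1+o(1))e_0\exp(-\sum_ae_a)$, uniformly. In the limit, $t$ is uniform and independent of $\mathbf e$, and $\Gamma=\sum_ae_a$ is independent of $\mathbf V$. Up to $O(n^{-1/2}(1+|\mathbf y|)^C)$, the $\mathcal L_{n,\nu}$ equal the Taylor coefficients of
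\begin{equation}\label{e:Linf}
\exp\Bigl\{\sum_i\vartheta(y_i)-\int_{y_0}^{y_J}(e^\vartheta-1)\Bigr\}.
\end{equation}

Rescale by $\beta_j=J^{-j-1/2}\gamma_j$. Let $\hat{\mathcal L}_{n,\nu}$ be the coefficient of $\boldsymbol\gamma^\nu$, a constant multiple of $\mathcal L_{n,\nu}$. Put $\zeta_0=(J-\Gamma)/\sqrt J$ and use $y_i=\Gamma V_i-te_0$. As $J\to\infty$, the exponent in \eqref{e:Linf} equals
\[
\sum_j\gamma_j\Bigl(\zeta_j+\frac{\zeta_0}{j+1}\Bigr)-\frac12\int_0^1\Bigl(\sum_j\gamma_jx^j\Bigr)^2dx
\]
plus a series in $\boldsymbol\gamma$ whose coefficients tend to zero in all moments, after taking the supremum over $t$.

The $V_i$ with $i<J$ are distributed as $J$ uniform order statistics with the smallest deleted. So $(\zeta_0,\boldsymbol\zeta)$ converges, with all moments, to $(Z_0,\mathbf Z)$. Here $Z_0$ is standard normal and $\mathbf Z$ is an independent nondegenerate normal vector. Averaging the limiting coefficient of $\boldsymbol\gamma^\nu$ over $Z_0$ gives a polynomial
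\[
H_\nu(\mathbf Z)=\mathbf Z^\nu/\nu!+\text{terms of lower degree}.
\]
These polynomials are linearly independent. We can therefore choose smooth, compactly supported $h_\mu$ with $E[h_\mu(\mathbf Z)H_\nu(\mathbf Z)]=1\{\mu=\nu\}$.

\emph{Step 3: solving the equations.}
Let $\Xi_\nu(\mathbf c)$ be the left side of \eqref{e:mom}, with $\hat{\mathcal L}_{n,\nu}$ in place of $\mathcal L_{n,\nu}$, divided by $\pi(1-\pi)$. We have
\[
\int_0^1(1\{t<\epsilon\}-\pi)\,dt=\pi(1-\pi)\sum_\mu c_\mu h_\mu(\boldsymbol\zeta),\qquad\int_0^1|1\{t<\epsilon\}-\pi|\,dt\le3\pi(1-\pi).
\]
So Step 2 shows that $\Xi(\mathbf c)\to\mathbf c$ as $n\to\infty$ and then $J\to\infty$, uniformly over $\mathbf c\in\mathcal B$ and $\pi\in(0,1)$. Fix $J$ large. For all large $n$, the continuous map $\mathbf c\mapsto\mathbf c-\Xi(\mathbf c)$ sends $\mathcal B$ into itself. Brouwer's theorem gives a fixed point, which solves \eqref{e:mom}. \qed

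\subsection*{Proof of Theorem \ref{t:rule}(ii)}

Suppose that the maximal CPE is $o(n^{-s-1/2})$ along a subsequence of $\mathcal N_\delta$. By Arzel\`a--Ascoli, we may assume that $\Theta_n\to\Theta$ locally uniformly. We may also assume that $\pi_n$ converges. By \eqref{e:shift},
\begin{equation}\label{e:frac}
E[\Theta(\mathbf Y)-Y_0]=\lim\pi_n\in[\delta,1-\delta].
\end{equation}
Add an independent normal shift to $\mathbf Y$, so that it has a positive density on the cone of increasing vectors.

Let $g$ be smooth, with $g(0)=0$ and $g'$ compactly supported. Put $\eta=n^{-s}$, and compare $F_0$ with the distribution defined by $Q(p+x)=x+\eta g(nx)/n$. The latter belongs to $\F$ once $g$ is multiplied by a small constant. In local coordinates, the root satisfies
\[
nt^*=-\Theta_n\bigl(n\mathbf y+\eta g(n\mathbf y)\bigr)+O(\eta^2),
\]
with $g$ applied coordinatewise. Put $G_j=g(Y_j-\Theta(\mathbf Y))$. By \eqref{e:loc} and translation equivariance, the two coverage probabilities differ by
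\[
b_{k_n}\eta\,\Bigl\{E\,\frac{\Theta_n(\mathbf Y+\eta\mathbf G)-\Theta_n(\mathbf Y)}\eta+o(1)\Bigr\}.
\]
These difference quotients are bounded. For a constant vector in place of $\mathbf G$, they converge in the sense of distributions, hence weak-$*$, to the directional derivative of $\Theta$. Approximate the continuous field $\mathbf G$ by piecewise constant fields and use the common Lipschitz bound. This shows that the expectation converges to
\[
E\sum_j\partial_j\Theta(\mathbf Y)\,g(Y_j-\Theta(\mathbf Y)).
\]
By our supposition, this limit is zero for every such $g$.

Now let $g$ converge boundedly to $1\{x\ne0\}$. Almost everywhere, $\sum_j\partial_j\Theta=1$. Almost everywhere on $\{\Theta=Y_j\}$, the gradient of $\Theta$ is the $j$th unit vector. Hence $P(\Theta(\mathbf Y)\ne Y_j\text{ for all }j)=0$. By continuity of $\Theta$ and connectedness of the cone, $\Theta(\mathbf Y)\equiv Y_j$ for a single $j$. The left side of \eqref{e:frac} is then the integer $j$, a contradiction. \qed

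\subsection*{Proof of Theorem \ref{t:cond}}

By the Chernoff bound, the local sample size $N$ is of exact order $nh^d$, except with probability $O(e^{-cnh^d})$. Given $N$, the local sample is iid from a law in $\F$. So the CPE for the quantile of that law is $O(N^{-r})$.

In local coordinates, the conditional density of $t$ given $\bd\in\mathcal D$ is a rescaled beta density bounded by $C\sqrt N$. By \eqref{e:mono}, the endpoint falls between the local quantile and the target with probability $O(\sqrt N\,h^\gamma)$, up to a term negligible in $N$. Adding the two errors gives the bound. Equating their orders gives the bandwidth. \qed

\end{document}
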